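\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbf D}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\title{Weight amplitude and the degeneration of\\ the Eilenberg--Moore spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Franz and Weber proved that the Eilenberg--Moore spectral sequence of mixed sheaves $F$ and $G$ on a simply connected complex variety $B$ degenerates when $B$, $F$ and $G$ all have pure cohomology. We show that for bounded $F$ the purity of $H^*(B;F)$ alone suffices, and that unipotent monodromy can replace simple connectivity. In the equivariant setting the hypothesis on $B$ is still redundant, while the one on $G$ is needed. For arbitrary weights we find the optimal page of degeneration, both over a smooth variety and over a base with pure cohomology. Over a general singular variety there is no such bound. We also answer the question of Franz and Weber about the action of the homology of a group.
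\end{abstract}

\section{Introduction}

Our starting point is the main result of Franz and Weber \cite[Theorems 1.2 and 1.3]{FW}.

\begin{thm}[Franz--Weber]\label{FW}
Let $F$ and $G$ be bounded below mixed sheaves on a simply connected complex variety $B$, the cohomology sheaves of $F$ being constant. If $H^*(B)$, $H^*(B;F)$ and $H^*(B;G)$ are pure, then the Eilenberg--Moore spectral sequence
\begin{equation}\label{EM}
E_2^{-p,q}=\Tor_p^{q,H^*(B)}\bigl(H^*(B;F),H^*(B;G)\bigr)\ \Longrightarrow\ H^{q-p}(B;F\otimes G)
\end{equation}
degenerates at $E_2$ and induces the weight filtration on its abutment.
\end{thm}

Here $q$ is the internal degree, and a graded mixed Hodge structure is \emph{pure} if its part of degree $n$ has weight $n$. Cirici and Horel have since shown that purity implies formality in a functorial way \cite{CH}, and they have partial analogues for torsion coefficients \cite{CH2}. For a pull-back square this strengthens the conclusion of Theorem \ref{FW}, but it again requires purity of all three spaces. We ask instead which of the hypotheses are needed, and what happens when they fail.

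We treat varieties and classifying spaces together. Let $B=[Y/K]$ be the quotient stack of a connected variety $Y$, possibly singular, by a connected linear algebraic group $K$. Topologically $B$ is the Borel construction. Let $\rho$ be the Krull dimension of $H^*(B)=H^*_K(Y)$. It is at most the rank of $K$, and it vanishes if $B$ is a variety. From now on mixed sheaves are bounded complexes, as are the direct images of constant and intersection sheaves under maps of varieties. We call a mixed sheaf \emph{unipotent} if its cohomology sheaves are local systems with unipotent monodromy. For fibrations this is exactly the condition for strong convergence to the cohomology of the fibre \cite{Dw}.

\begin{thm}\label{A}
Let $F\ne0$ be a unipotent mixed sheaf on $B$ such that $H^*(B;F)$ is pure.
\begin{enumerate}
\item[(a)] $H^*(B)$ is pure, and $H^*(B;F)$ has a free resolution of length at most $\rho$ over it.
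\item[(b)] If $H^*(B;G)$ is pure, then \eqref{EM} degenerates at $E_2$ and
\[
\gr^W_qH^n(B;F\otimes G)\cong\Tor_{q-n}^{q,H^*(B)}\bigl(H^*(B;F),H^*(B;G)\bigr).
\]
\item[(c)] If $B$ is a variety, then $F$ is a constant complex. For every $G$, pure or not, \eqref{EM} is concentrated in the column $p=0$.
\end{enumerate}
\end{thm}

To go beyond the pure case, say that a class of degree $n$ and weight $w$ has \emph{defect} $w-n$. Write $\delta_+$ and $\delta_-$ for the largest and the smallest defect in a graded mixed Hodge structure, and call $\delta_+-\delta_-$ its \emph{amplitude}.

\begin{thm}\label{B}
Let $F\neq0$ be unipotent and $H^*(B;G)\ne0$. Let $a$, $b$, $\beta$ be the amplitudes of $H^*(B;F)$, $H^*(B;G)$, $H^*(B)$, and let $c$ be the amplitude of a stalk of $F$.
\begin{enumerate}
\item[(a)] $a-\beta\le c\le a-\beta+\rho$. If $Y$ is smooth, then $\beta\le a$.
\item[(b)] If $Y$ is smooth, then $d_r=0$ for $r>c+1$. In particular, over a smooth variety
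\[
d_r=0\qquad\text{for } r>a-\beta+1 .
\]
Here $G$ may be any bounded below complex of sheaves, algebraic or not.
\item[(c)] If $H^*(B)$ is pure, then $d_r=0$ for $r>a+b+1$.
\end{enumerate}
\end{thm}

Part (c) is a direct extension of the weight count in \cite{FW}, and it also holds for the bounded below sheaves of Theorem \ref{FW}. Neither bound on $r$ can be improved.

\begin{thm}\label{C}
In each of the following statements $B$ is simply connected.
\begin{enumerate}
\item[(a)] For all $a>\beta\ge0$ there is a fibration of smooth varieties with these amplitudes whose spectral sequence, for $G$ a skyscraper, has $d_{a-\beta+1}\ne0$.
\item[(b)] For all $(a,b)\neq(0,0)$ there are sheaves with these amplitudes on the classifying space of a torus such that $d_{a+b+1}\ne0$.
\item[(c)] There is a singular threefold carrying, for every $n\ge2$, sheaves with $a=1$, $b=0$ and $d_n\ne0$.
\item[(d)] All three parts of Theorem \ref{A} fail if $F$ is only bounded below, even on a smooth variety.
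\end{enumerate}
\end{thm}

For fibrations we obtain the following.

\begin{cor}\label{D}
Let $A\to B$ be a map of varieties which is locally trivial in the classical topology, with connected base and fibre $X\ne\emptyset$. Suppose that the monodromy on $H^*(X)$ is unipotent. Then
\[
\delta_\pm(H^*(A))=\delta_\pm(H^*(B))+\delta_\pm(H^*(X)).
\]
Moreover, $H^*(A)$ is pure if and only if $H^*(B)$ and $H^*(X)$ are pure, and in that case $H^*(A)\to H^*(X)$ is onto.
\end{cor}

For smooth projective maps the surjectivity follows from Deligne's degeneration theorem \cite{D1}. Here nothing is assumed smooth or proper.

The idea of the proofs is to regard the defect as a homological degree. A unipotent sheaf then behaves like a finite free complex over a commutative ring. Proposition \ref{ineq} adapts the amplitude inequality of Iversen \cite{Iv} and J\o rgensen \cite{Jo}, together with its proof. Lemma \ref{wt} constructs a weight complex in the sense of Bondarko \cite{Bo}. Section 3 uses the theory of ghost maps \cite{Ch}, which Kuribayashi \cite{Ku} has applied to fibrations.

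\medskip\noindent
\emph{Conventions.} Varieties are complex and may be reducible. Coefficients are rational, and mixed Hodge structures are graded-polarizable.

\section{Preliminaries}

\subsection{Defects}

For a graded mixed Hodge structure $H^*$ put $h_j=\bigoplus_n\gr^W_{n+j}H^n$, the part of defect $j$. We apply $h_j$ and $\delta_\pm$ to a complex through its cohomology. The shift $[1]$ raises defects by one.

We recall some standard facts \cite{Be,Sa}. Between mixed Hodge structures $\Ext^i$ vanishes for $i\ge2$, so a bounded complex is the sum of its shifted cohomology groups. If $H$ has weights $\le w$, then $\Hom(H,H')=0$ when $H'$ has weights $>w$, and $\Ext^1(H,H')=0$ when $H'$ has weights $\ge w$. Hence, for a bounded complex $U$ and a bounded below complex $U'$,
\begin{equation}\label{orth}
\Hom(U,U')=0\qquad\text{if }\ \delta_+(U)<\delta_-(U').
\end{equation}

\subsection{Mixed sheaves on a quotient}

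A \emph{mixed sheaf} is an object of the bounded constructible derived category $\D(B)$ of mixed Hodge modules. It is due to Saito \cite{Sa} for varieties and to Tubach \cite{Tu} for stacks. We abbreviate $H^*(B;F)$ to $H^*F$, and we write $h_j(F)$ and $\delta_\pm(F)$ for the invariants of $H^*F$. We need the following properties.

\begin{enumerate}
\item $\D(B)$ is a tensor triangulated category. The underlying complex of an object lies in the equivariant derived category of \cite{BL}. Passing to it detects isomorphisms and commutes with tensor products and with inverse and direct images.
\item A complex $V$ of mixed Hodge structures gives a constant complex $V_B$, and
\[
\Hom(V_B,F)=\Hom(V,R\Gamma F),\qquad H^*(V_B\otimes G)=H^*(V)\otimes H^*G .
\]
Here $R\Gamma F$ is bounded below with cohomology $H^*F$. Cup products are morphisms of mixed Hodge structures.
\item A distinguished triangle $F'\to F\to F''\to F'[1]$ gives an exact sequence
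\[
\cdots\to h_j(F')\to h_j(F)\to h_j(F'')\to h_{j-1}(F')\to\cdots .
\]
\item $R=H^*(BK)$ is a polynomial ring on even generators, and $R^{2d}$ is a sum of copies of $\Q(-d)$ \cite[\S9]{D3}. By the spectral sequence $R\otimes H^*(Y;G)\Rightarrow H^*G$, the $R$-module $H^*G$ is finitely generated, so it has finite amplitude. The same sequence shows that $\delta_-(\Q_B)=0$ if $Y$ is smooth.
\end{enumerate}

An element $x\in R^{2d}$ with $d>0$ lifts to a morphism $\Q_B(-d)[-2d]\to\Q_B$. Let $G/x$ be the tensor product of its cone with $G$. Up to a shift of degrees there are exact sequences
\begin{equation}\label{kos}
0\to h_j(G)/x\,h_j(G)\to h_j(G/x)\to\ker\bigl(x\mid h_{j-1}(G)\bigr)\to0 .
\end{equation}
By the graded Nakayama lemma,
\begin{equation}\label{kos2}
\delta_+(G)\le\delta_+(G/x)\le\delta_+(G)+1 .
\end{equation}

On $BK$ let $\Pi$ be the direct image of $\Q$ under $pt\to BK$. Then $H^*\Pi=\Q$, and the stalk of $\Pi$ is $R\Gamma(K)$. By adjunction the graded endomorphisms of the underlying complex form $H_*(K)$, acting along the fibres of $EK\to BK$. The primitive classes in $H^{2d-1}(K)$ have type $(d,d)$ \cite[\S9]{D3}. Therefore a primitive element of $H_{2d-1}(K)$ lifts to a morphism
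\begin{equation}\label{act}
\Pi\to\Pi(-d)[1-2d].
\end{equation}

\subsection{Unipotent sheaves}

A \emph{tower} for $F$ is a sequence $0=F^0\to F^1\to\dots\to F^m=F$. The cones of its maps are its \emph{layers}. Fix a point of $Y$, and let $V$ denote the stalk of $F$ there.

\begin{lem}\label{tower}
A unipotent sheaf $F\ne0$ has a tower with layers $(U_i)_B[-n_i]$, where the $U_i$ are nonzero pure Hodge structures, $n_1\le\dots\le n_m$, and
\[
\gr^WH^*(V)\cong\bigoplus_iU_i[-n_i].
\]
Moreover $U_1\subset H^{n_1}F$.
\end{lem}

\begin{proof}
Let $n_1$ be the degree of the lowest nonzero cohomology sheaf of $F$. The group $H^{n_1}F$ is the space of invariants of this local system, which is nonzero by unipotence. Let $U_1$ be the lowest nonzero step of its weight filtration. Adjunction gives a morphism $(U_1)_B[-n_1]\to F$ which is injective on cohomology sheaves. Its cone is unipotent of smaller total rank. We conclude by induction and the octahedral axiom.
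\end{proof}

\section{Towers and the Eilenberg--Moore spectral sequence}

In this section we work mostly with underlying complexes, and \emph{constant} means a finite sum of shifts of $\Q_B$. Following \cite{Sm,FW}, a \emph{resolution} of $F=F_0$ consists of distinguished triangles
\[
F_{p+1}\longrightarrow Q_p\longrightarrow F_p\stackrel{g}{\longrightarrow}F_{p+1}[1]\qquad(p\ge0)
\]
with $Q_p$ constant and $H^*Q_p\to H^*F_p$ onto. Then $H^*Q_\bullet$ is a free resolution of $H^*F$. The exact couple formed by $D^p=H^*(F_p\otimes G)$ and
\[
E_1^{-p}=H^*(Q_p\otimes G)=H^*Q_p\otimes_{H^*(B)}H^*G
\]
gives \eqref{EM}. The abutment $D^0$ is filtered by $\Phi_p=\ker(g^{p+1}\colon D^0\to D^{p+1})$.

A map out of a constant complex is the same as a module map on cohomology. Hence the identity of $F$ extends to a map between any two resolutions. It follows that $\Phi$, and the spectral sequence from $E_2$ on, do not depend on the resolution.

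\begin{prop}\label{ghost}
Suppose that $F$ has a tower with $n$ constant layers. Then for every $G$ the sequence \eqref{EM} converges, the filtration $\Phi$ is finite, and $d_r=0$ for $r>n$.
\end{prop}

\begin{proof}
We choose a resolution in which every $F_p$ has such a tower. Given the tower for $F_p$, let $L$ be its first layer. The cone $F'$ of $L\to F_p$ has a tower with $n-1$ layers. Take $Q\to F_p$ with $Q$ constant and surjective on cohomology, and put $Q_p=L\oplus Q$. By the octahedral axiom $F_{p+1}[1]$ is the cone of $Q\to F'$, so it again has $n$ constant layers.

Call a map a \emph{ghost} if it is zero on $H^*$. A composite of $n$ ghosts vanishes on an object with $n$ constant layers. Indeed, the first ghost vanishes on the first layer and so factors through its cone. What remains is a composite of $n-1$ ghosts out of an object with $n-1$ layers. Since $g$ is a ghost, $g^n=0$ on every $F_p$, and hence on every $D^p$.

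To compute $d_r(e)$, one writes the image of $e$ in $D^p$ as $g^{r-1}x$ and maps $x$ to $E_1^{-(p-r)}$. For $r>n$ that image is zero, so $d_r(e)=0$. Since $g$ is nilpotent, the eventual boundaries in $E_1^{-p}$ form the whole kernel of $E_1^{-p}\to D^p$. Thus $E_\infty^{-p}=g^pD^0\cap\ker g\cong\Phi_p/\Phi_{p-1}$, and $\Phi_{n-1}=D^0$.
\end{proof}

By Lemma \ref{tower}, the sequence \eqref{EM} therefore converges for every unipotent $F$. To put weights on it, take
\begin{equation}\label{res}
Q_p=(\tau_{\le N}R\Gamma F_p)_B ,
\end{equation}
with $N$ so large that $H^{\le N}F_p$ generates $H^*F_p$. This resolution lies in $\D(B)$. So for mixed $G$ we get a spectral sequence of mixed Hodge structures. The usual double complex argument shows that the structure on $E_2$ agrees with the one given by the bar complex.

\section{The amplitude of a tensor product}

Throughout this section $F\ne0$ is unipotent with stalk $V$, and $G$ is a mixed sheaf with $H^*G\neq0$.

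\subsection{Extreme defects}

\begin{prop}\label{add}
We have $\delta_-(F\otimes G)=\delta_-(V)+\delta_-(G)$ and
\[
\delta_+(V)+\delta_+(G)-\rho\ \le\ \delta_+(F\otimes G)\ \le\ \delta_+(V)+\delta_+(G).
\]
\end{prop}

\begin{proof}
Tensor the tower of Lemma \ref{tower} with $G$ and apply $\gr^WH^*$. We obtain a finite spectral sequence converging to $\gr^WH^*(F\otimes G)$. Its first page is the sum of the pieces
\[
(i,p,s)=U_i[-n_i]\otimes\gr^W_{p+s}H^pG .
\]
Let $e_i$ be the defect of $U_i[-n_i]$, so that $(i,p,s)$ has defect $e_i+s$. This shows that all defects of $H^*(F\otimes G)$ lie between $\delta_-(V)+\delta_-(G)$ and $\delta_+(V)+\delta_+(G)$.

A differential from $(i,p,s)$ to $(j,p',s')$ raises the degree by one and preserves the weight. Hence
\[
j<i,\qquad p'=p+n_i-n_j+1>p,\qquad e_j+s'=e_i+s-1 .
\]

Let $i$ be maximal with $e_i=\delta_-(V)$. Let $s=\delta_-(G)$, and let $p$ be minimal with $(i,p,s)\ne0$. No differential leaves this piece, because its defect is minimal. The source $(j,p',s')$ of an incoming differential has defect larger by exactly one, so $e_j=e_i$ or $s'=s$. The first is excluded by $j>i$ and the second by $p'<p$. So the piece survives, and the formula for $\delta_-$ follows.

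Suppose next that $H^*G$ is finite-dimensional. Let $i$ be minimal with $e_i=\delta_+(V)$, let $s=\delta_+(G)$, and let $p$ be maximal with $(i,p,s)\neq0$. No differential enters this piece. The target $(j,p',s')$ of an outgoing one would have $e_j=e_i$ with $j<i$, or $s'=s$ with $p'>p$. Both are impossible, so $\delta_+(F\otimes G)=\delta_+(V)+\delta_+(G)$ in this case.

In general choose a homogeneous system of parameters $x_1,\dots,x_\rho\in R$ for $H^*(B)$, and put $G'=G/x_1/\cdots/x_\rho$. By \eqref{kos} the $R$-module $H^*G'$ is supported at the origin, so it is finite-dimensional. Applying \eqref{kos2} to $G$ and to $F\otimes G$, we get
\[
\delta_+(V)+\delta_+(G)\le\delta_+(V)+\delta_+(G')=\delta_+(F\otimes G')\le\delta_+(F\otimes G)+\rho.\qedhere
\]
\end{proof}

\subsection{The weight complex}

\begin{lem}\label{wt}
Suppose that $\delta_-(\Q_B)=0$. Then $F$ has a tower with layers $(V_i)_B$, where $V_i=h_i(V)$ and $i$ increases from $\delta_-(V)$ to $\delta_+(V)$.
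\end{lem}

\begin{proof}
The hypothesis gives $\delta_-(R\Gamma U'_B)=\delta_-(U')$. So \eqref{orth} and adjunction yield
\begin{equation}\label{orth2}
\Hom(U_B,U'_B)=0\qquad\text{if }\ \delta_+(U)<\delta_-(U').
\end{equation}
Suppose that consecutive layers $L_i$ and $L_{i+1}$ in Lemma \ref{tower} have defects $e_i\ge e_{i+1}$. Then the connecting map $L_{i+1}\to L_i[1]$ vanishes, and the cone of $F^{i-1}\to F^{i+1}$ is $L_i\oplus L_{i+1}$. The two layers can thus be interchanged or merged. We sort the layers by defect and merge those of equal defect.
\end{proof}

Keep the hypothesis of the lemma, and let $S=\bigoplus_nW_nH^n(B)$. This is a graded-commutative subring of $H^*(B)$, finite over $R$, and every $h_j(G)$ is a finitely generated $S$-module. The connecting map $(V_i)_B\to(V_{i-1})_B[1]$ is given on cohomology by a matrix over $H^*(B)$. It preserves weights, so its entries lie in $S$. This defines a finite complex $P$ of free $S$-modules with $P_i=V_i\otimes S$. The tower gives a spectral sequence
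\begin{equation}\label{wss}
E^2_{i,j}=H_i\bigl(P\otimes_Sh_j(G)\bigr)\ \Longrightarrow\ h_{i+j}(F\otimes G),\qquad d^r\colon E^r_{i,j}\to E^r_{i-r,j+r-1}.
\end{equation}
Taking for $G$ the direct image of $\Q$ from the base point, we see that $P\otimes_S\Q$ is not acyclic.

\subsection{The amplitude inequality}

We use the new intersection theorem of Peskine--Szpiro, Hochster and Roberts \cite{Ro}. It says that if a complex $0\to P_m\to\dots\to P_l\to0$ of finitely generated free modules over a commutative Noetherian local ring has nonzero homology of finite length, then $m-l$ is at least the dimension of the ring.

\begin{prop}\label{ineq}
If $\delta_-(\Q_B)=0$, then $\delta_+(F\otimes G)\ge\delta_-(V)+\delta_+(G)$.
\end{prop}

\begin{proof}
Put $s=\delta_+(G)$. We take primes in the even part $S^{\rm ev}$ of $S$, which is commutative and finite over $R$. The odd elements generate a nilpotent ideal of $S$. Hence each $S^{\rm ev}/\q$ is a quotient of $S$, and each localization $S_\p$ is a local ring.

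\emph{Step 1: choice of a prime.} Let $\q$ be an associated prime of $h_s(G)$. It is homogeneous. The finite free complex $P\otimes_SS^{\rm ev}/\q$ is not acyclic, since $P\otimes_S\Q$ is not. Let $\p\supset\q$ be minimal in the support of its homology. This prime is homogeneous too. Put $d=\dim(S^{\rm ev}/\q)_\p$.

Write $P_\p$ as the sum of a contractible complex and a complex $P'$ whose differentials have entries in the maximal ideal. Let $m$ be the top degree of $P'$. Since $P'$ vanishes in degrees below $\delta_-(V)$, the intersection theorem over $(S^{\rm ev}/\q)_\p$ gives
\begin{equation}\label{nit}
m\ge\delta_-(V)+d .
\end{equation}

\emph{Step 2: cutting down $G$.} Starting from $G_0=G$ and $\q_0=\q$, we construct sheaves $G_{k+1}=G_k/x_k$ and primes $\q_0\subsetneq\q_1\subsetneq\cdots$ contained in $\p$ such that
\[
h_j(G_k)_\p=0\ \text{ for }j>s,\qquad \q_k\text{ is associated to }h_s(G_k).
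\]
We stop as soon as $\p$ is associated to $L=h_s(G_k)$.

If it is not, the associated primes of $L$ inside $\p$ are strictly smaller than $\p$. By incomparability none of them contains $\p\cap R$. Choose a homogeneous $x_k\in\p\cap R$ outside all of them. It has positive degree and is injective on $L_\p$. By \eqref{kos}, $G_{k+1}$ has the required vanishing property, and $L/x_kL\subset h_s(G_{k+1})$.

Let $N\ne0$ be the submodule of $L_\p$ annihilated by $\q_k$. Then $N/x_kN$ is nonzero by Nakayama's lemma. It embeds in $(L/x_kL)_\p$ because $x_k$ is injective. Any associated prime of $N/x_kN$ contains $\q_k$ and $x_k$, and can serve as $\q_{k+1}$. Since the primes increase strictly, the process stops at some $G_e$ with $e\le d$.

\emph{Step 3: a corner term.} Localize \eqref{wss} for $G_e$ at $\p$. Its terms vanish for $i>m$ and for $j>s$, so $E^2_{m,s}$ survives. As $\p$ is associated to $h_s(G_e)$ and the odd ideal is nilpotent, the $S_\p$-module $h_s(G_e)_\p$ has nonzero socle. The tensor product of $P'_m$ with this socle consists of cycles, so $E^2_{m,s}\ne0$. By \eqref{kos2} and \eqref{nit},
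\[
\delta_+(F\otimes G)\ge\delta_+(F\otimes G_e)-e\ge m+s-e\ge\delta_-(V)+s.\qedhere
\]
\end{proof}

\section{Applications to degeneration}

\begin{proof}[Proof of Theorem \ref{B}]
Part (a) is the case $G=\Q_B$ of Propositions \ref{add} and \ref{ineq}. If $Y$ is smooth, Lemma \ref{wt} gives a tower with $c+1$ constant layers. So (b) follows from Proposition \ref{ghost}.

For (c) use the resolution \eqref{res}. We have $H^*F_{p+1}\subset H^*Q_p=H^{\le N}F_p\otimes H^*(B)$. As $H^*(B)$ is pure, induction shows that all defects of $H^*F_p$ lie between $\delta_-(F)$ and $\delta_+(F)$. Hence every weight $w$ of $E_1^{-p,q}$ satisfies
\begin{equation}\label{range}
\delta_-(F)+\delta_-(G)\le w-q\le\delta_+(F)+\delta_+(G).
\end{equation}
The differential $d_r$ preserves $w$ and lowers $q$ by $r-1$. It therefore vanishes if $r-1>a+b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The space $U_1$ of Lemma \ref{tower} lies both in $H^{n_1}F$ and in $H^{n_1}(V)$. So the defect $0$ occurs in $V$, and $\delta_-(V)\le0$. Also $\delta_-(\Q_B)\le0$, because of $H^0(B)$. By Proposition \ref{add} these two numbers add up to $\delta_-(F)=0$, so both vanish.

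Thus Lemma \ref{wt} and Proposition \ref{ineq} apply, even if $Y$ is singular. The proposition gives $\delta_+(\Q_B)\le\delta_+(F)=0$, so $H^*(B)=S$ is pure. Now \eqref{wss} for $G=\Q_B$ shows that $P$ is a free resolution of $H^*F$. Its length is $c$, and $c\le\rho$ by Theorem \ref{B}(a). This proves (a).

If $H^*G$ is pure, then $E_2^{-p,q}$ has weight $q$ by \eqref{range}. The sequence degenerates, and $\Phi_p/\Phi_{p-1}$ has weight $n+p$ in degree $n$. So $\Phi_p=W_{n+p}$ there, which proves (b).

If $\rho=0$, then $c=0$ and the tower of Lemma \ref{wt} has a single layer. So $F$ is constant and $H^*F$ is free, which proves (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Let $F$ be the direct image of $\Q_A$. Its stalk is $R\Gamma(X)$. The two formulas are Proposition \ref{add} with $G=\Q_B$ and $\rho=0$. They show that $H^*(A)$ is pure if $H^*(B)$ and $H^*(X)$ are. The remaining claims follow from Theorem \ref{A}(a) and (c).
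\end{proof}

The same applies to intersection cohomology. Let $A\to B$ be a fibration over a smooth simply connected variety, and let $D=A\times_BC$. Then $I\!H^*(D)=H^*(F\otimes G)$, where $F$ and $G$ are the direct images of the intersection sheaves of $A$ and $C$ \cite[\S3]{FW}. If $I\!H^*(A)$ is pure, Theorem \ref{A}(c) gives
\[
I\!H^*(D)\cong I\!H^*(A)\otimes_{H^*(B)}I\!H^*(C)
\]
for every variety $C$ over $B$. So two of the three purity hypotheses of \cite[Theorem 1.4]{FW} can be dropped, and the higher torsion products there all vanish.

\section{Examples}

The four subsections prove the four parts of Theorem \ref{C}.

\subsection{Smooth varieties}

Put $c=a-\beta\ge1$. Let $B_0$ be the minimal resolution of the surface $uv=t^{c+1}$. It is homotopy equivalent to a wedge of $c$ two-spheres. The space $U=H^2(B_0)$ has weight $2$ and is spanned by the exceptional curves. Let $A_0\to B_0$ be the $(\C^*)^c$-bundle given by their line bundles.

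The Leray differentials are the injective maps $\Lambda^{i+1}U\to U\otimes\Lambda^iU$. So the reduced cohomology of $A_0$ consists of their cokernels, of degree $i+2$ and weight $2i+2$, for $1\le i\le c$. The cokernel for $i=c$ is nonzero. Hence $H^*(A_0)$ has amplitude $c$, and $U$ acts trivially on it.

For a skyscraper $G$ we get $E_2^{-p}=H^*(A_0)\otimes U^{\otimes p}$. Consider the number $2n-w$, where $n$ is the total degree and $w$ the weight. It equals $0$ on $H^0(A_0)\otimes U^{\otimes p}$ and on the abutment $H^*((\C^*)^c)$. It equals $2$ on the rest of $E_2$, and differentials raise it by $2$. Therefore $E_2^{0,c+2}\neq0$ must be killed, and the only possible source is $H^0(A_0)\otimes U^{\otimes(c+1)}$. Thus $d_{c+1}\ne0$.

Finally multiply $A_0$ and $B_0$ by $SL_2^{\,\beta}$. The spectral sequence does not change, and the amplitudes become $a$ and $\beta$.

\subsection{Classifying spaces of tori}

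Let $T$ be a torus of rank $a+b+2$. By \eqref{act}, a basis of $H_1(T)$ lifts to morphisms $\Pi\to\Pi(-1)[-1]$. Let $\zeta$ be one of them, let $\alpha$ be the product of $a+1$ others, and let $\gamma'$ be the product of the remaining $b$. Put $\gamma=\zeta\gamma'$. Define $F$ and $G$ as the fibres of
\[
(\alpha,\zeta)\colon\Pi\oplus\Pi(-a)[-a]\to\Pi(-a-1)[-a-1],\qquad
\gamma\colon\Pi\to\Pi(-b-1)[-b-1].
\]
Both maps vanish on $H^*$ for reasons of degree. So $H^*F$ has a basis $m_0,m_1,m_2$ of defects $0,a,a$, indexed by the three copies of $\Pi$. Likewise $H^*G$ has a basis $n_0,n_1$ of defects $0,b$.

We may compute with real coefficients. Constructible complexes on $BT$ are then equivalent to finitely generated dg $R$-modules, compatibly with cohomology and tensor products \cite[12.7.2]{BL}. The sheaf $\Pi$ becomes the Koszul complex $R\otimes\Lambda$, with $\Lambda=H^*(T)$, and $\zeta,\alpha,\gamma$ become contractions. So $F$ and $G$ become the cones
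\[
M=R\otimes\Lambda\otimes\langle m_0,m_1,m_2\rangle,\qquad N=R\otimes\Lambda\otimes\langle n_0,n_1\rangle .
\]

Filter both by exterior degree. The differentials lower this degree. The part lowering it by exactly one makes each of $M$ and $N$ an extension of Koszul resolutions, hence a free resolution of its cohomology. The quotients of $M$ by the steps of its filtration thus give a resolution in the sense of Section 3. So \eqref{EM} comes from filtering $M\otimes_RN$ by the exterior degree in $M$. Since $N$ resolves its cohomology, the total exterior degree gives the same sequence from $E_2$ on.

Embed $\Lambda$ in $R\otimes\Lambda\otimes\Lambda$ by $e\mapsto e\otimes1-1\otimes e$ on generators. This is a quasi-isomorphism for the Koszul differential, and it commutes up to sign with the contractions in either factor. We may therefore replace $M\otimes_RN$ by the subcomplex $\Lambda\otimes\langle m_in_j\rangle$. Up to signs, its differential $\partial$ is induced by
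\[
m_0\mapsto\alpha m_2,\qquad m_1\mapsto\zeta m_2,\qquad n_0\mapsto\gamma n_1 .
\]

Let $\omega\in\Lambda$ be the top form. Since $\gamma\zeta=0$, a suitable choice of sign gives
\[
\partial\bigl(\zeta\omega\cdot m_0n_0\pm\alpha\omega\cdot m_1n_0\bigr)=\pm\gamma\alpha\omega\cdot m_1n_1=\pm m_1n_1 .
\]
So $m_1n_1$, of filtration $0$, is the boundary of an element of filtration $a+b+1$.

Conversely, suppose that $\partial(x\,m_0n_0+y\,m_1n_0+\cdots)=m_1n_1$ for a homogeneous element. The coefficients of $m_1n_1$ and $m_2n_0$ give $\gamma y=\pm1$ and $\alpha x=\pm\zeta y$. Hence $\gamma'\alpha x=\pm1$, and $x$ has exterior degree $a+b+1$. So $m_1n_1$ is killed by $d_{a+b+1}$ and by no earlier differential.

\subsection{A singular threefold}

Let $B\subset\C^4$ be defined by $w(w-x^2-y^2-z^2+1)=0$. It consists of two copies of $\C^3$ meeting in a smooth affine quadric. So $B\simeq S^3$ and $H^3(B)=\Q(-1)$.

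Starting from $F^{(1)}=\Q_B$, we construct sheaves with
\[
H^*F^{(n)}=\Q\oplus\Q(-n)[-2n-1].
\]
Choose a morphism $\Q_B(-n)[-2n-1]\to F^{(n)}$ that is bijective on $H^{2n+1}$, and let $F^{(n+1)}$ be its cone. The long exact sequence shows that $F^{(n+1)}$ has the stated cohomology. Each $F^{(n)}$ has $a=1$, and its cohomology sheaves are constant and lie in even degrees.

Let $n\ge2$ and let $G$ be a skyscraper. The group $H^3(B)$ acts trivially on $H^*F^{(n)}$. So $E_2$ is one-dimensional in the bidegrees $(-p,3p)$ and $(-p,3p+2n+1)$ for $p\ge0$, and zero elsewhere. The abutment is even, so $E_2^{0,2n+1}$ is killed. The only possible source is $E^{-n,3n}$, whence $d_n\ne0$.

\subsection{An unbounded complex}

Let $B$ be the $\C^*$-bundle of $\mathcal O(1,1,1)$ over $(\mathbb P^1)^3$. It is simply connected. The Gysin sequence shows that $H^*(B)$ is not pure, that $H^2(B)=\Q^2$ and that $H^4(B)=0$.

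Put $F^{(1)}=\Q_B$, and let $F^{(n)}$ be the cone of $(H^nF^{(n-1)})_B[-n]\to F^{(n-1)}$. Since $H^1(B)=0$, this kills the cohomology in degrees $1,\dots,n$. The sequence stabilizes in each degree. Its colimit $F$ is a bounded below mixed complex with constant cohomology sheaves and $H^*F=\Q$. Its underlying complex is that of the path fibration. Indeed, the unit extends to a map between the two. The cone is bounded below, has constant cohomology sheaves and no global cohomology, and so is zero.

For a skyscraper $G$ both $H^*F$ and $H^*G$ are pure, and $E_2^{-3,6}=H^2(B)^{\otimes3}$ has dimension $8$. On the other hand $B=(\C^2\setminus0)^3/(\C^*)^2$, so $\Omega B\simeq(S^1)^2\times(\Omega S^3)^3$ and $\dim H^3(\Omega B)=6$. The spectral sequence does not degenerate. This completes the proof of Theorem \ref{C}.

\section{Koszul duality}

The weight complex also records module structures. The next statement answers \cite[Question 5.3]{FW}, because smooth varieties with finitely many orbits have pure equivariant cohomology \cite[Theorem 1.6]{FW}. The formality results of \cite{CH} offer another route to it.

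\begin{prop}
Let $X$ be a $K$-variety with pure $H_K^*(X)$. As a graded $H_*(K)$-module, $H^*(X)$ is isomorphic to the cohomology of the Koszul complex $H_K^*(X)\otimes H^*(K)$, on which $H_*(K)$ acts by contractions.
\end{prop}

\begin{proof}
Take $B=BK$ and $F=\Pi$, and let $G$ be the direct image of $\Q$ from $[X/K]$. Then $H^*(F\otimes G)=H^*(X)$. By \eqref{wss}, $P$ is a free resolution of $\Q$ over $R$, and
\[
\gr^WH^*(X)=H_*\bigl(P\otimes_RH_K^*(X)\bigr).
\]
The space $V_1$ consists of the primitive classes of $H^*(K)$, and the connecting map $V_1\to P_0=R$ is a transgression. It identifies $\Ext^1_R(\Q,\Q)$ with the space $V_1^*$ of primitive homology classes. On the Koszul resolution, the element $\xi\in V_1^*$ is represented by contraction with $\xi$.

On $H^*(X)$ the class $\xi$ acts through the morphism \eqref{act}. By \eqref{orth2} and descending induction, this morphism extends to the towers of Lemma \ref{wt}. It thus gives a chain map $P_\bullet\to P_{\bullet-1}$ which induces the action of $\xi$ on $\gr^WH^*(X)$. The class of this chain map in $\Ext^1_R(\Q,\Q)$ is the map $V_1\to V_0=\Q$ induced on the stalk, which is $\xi$. A common sign for all $\xi$, depending on conventions, is absorbed by the automorphism $(-1)^{\deg}$. The primitive classes generate $H_*(K)$, so the claim holds for $\gr^WH^*(X)$.

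Deligne's bigrading \cite[1.2.11]{D2} splits the weight filtration over $\C$, functorially and compatibly with Tate twists. So $H^*(X)$ and $\gr^WH^*(X)$ become isomorphic modules over $\C$. The isomorphisms form a Zariski open subset of the space of module maps, which is defined over $\Q$. Hence there is a rational one.
\end{proof}

One case of the degeneration problem is left open here. For smooth $Y$, Theorem \ref{B} gives $d_r=0$ for $r>a+b+1$ whenever $\beta=0$ or $\rho\le\beta+b$.

\begin{que}
Does this bound hold for every smooth quotient $[Y/K]$?
\end{que}

\end{document}
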